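\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{sle}{Corollary}
\theoremstyle{definition}
\newtheorem{opr}{Definition}
\newtheorem{ex}{Example}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{On the fundamental group of a Hurwitz space with prescribed special fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be the space of $n$-fold coverings of the sphere with monodromy group $S_n$ that have prescribed ramification over $r\geq1$ fixed points and $N$ further critical values, all simple. For $n\geq5$ and $N\geq8(n-1)(n+3)$, the quotient of $\pi_1(H)$ by the subgroup generated by liftable powers of half twists is expressed through the centralizers of the local monodromies. The group $H_1(H;\Zb)$ and the torsion of the Picard group of $H$ are computed completely, for arbitrary ramification over the fixed points. The answer is worked out for the $j$-invariants of trigonal curves over a base of large genus.
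\end{abstract}

\section{Introduction}

Fix a closed oriented connected surface $\Sigma$ of genus $g$, distinct points $w_1,\ldots,w_r\in S^2$ with $r\geq1$, and partitions $\lambda_1,\ldots,\lambda_r$ of $n$. Let $m_{ik}$ be the number of parts of $\lambda_i$ equal to $k$. Following \cite{ZO}, denote by $H(\Sigma,n,w,\lambda)$ the space of isomorphism classes of $n$-fold branched coverings $\Sigma\to S^2$ that have local degrees $\lambda_i$ over $w_i$ and whose other critical values are simple. There are
$$
N=2g-2+2n-\sum_{i,k}(k-1)m_{ik}
$$
of the latter; we call them \emph{mobile}. Let $H\subset H(\Sigma,n,w,\lambda)$ consist of the coverings with monodromy group $S_n$. Zvonilov and Orevkov \cite{ZO} gave a cellular decomposition of a compactification of $H$. It provides a scheme for finding $\pi_1(H)$ for each particular choice of the data, but not a formula.

The main results of the present paper are two formulas, valid for all $r$ and all partitions as soon as
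\begin{equation}\label{range}
n\geq5,\qquad N\geq8(n-1)(n+3).
\end{equation}
Theorem~\ref{pi} determines $\pi_1(H)$ modulo \emph{twists}, the loops that surround a collision of two mobile values. Theorem~\ref{main} states that $H_1(H;\Zb)\cong\Zb^r\oplus P$, where $P$ is the torsion subgroup of $\Pic H$, and gives generators and defining relations for $P$. The generators are the Hodge bundle and line bundles attached to the points over $w$. The twelfth power of the Hodge bundle is an explicit product of the others.

Presentations of the fundamental group are known in special cases, among them simple three-fold coverings of a disk \cite{BW}, generic polynomials \cite{CW}, and nonsingular Weierstrass fibrations \cite{Lo}. For simple coverings of a disk of any degree, Wajnryb and Wi\'sniowska-Wajnryb \cite{WW} proved that twists generate the group; we use their theorem. In the absence of special fibres, rational homology and Picard groups have been studied since the work of Diaz and Edidin \cite{DE}; see \cite{LL1,We} for recent results. In that case Canning and Larson \cite{CL} found the integral Picard groups for $n\leq5$, and a summand $\Zb/12$ already appears in their answer. Landesman and Levy \cite{LL1,LL2} compute stable homology, also over punctured surfaces, after inverting the order of the relevant finite group. The group $P$ is invisible there, since all primes dividing its order divide $n!$.

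We do not obtain a complete set of relations among the twists. The bound (\ref{range}) also leaves out trigonal curves on Hirzebruch surfaces, and we derive none of the restrictions on real surfaces that motivated \cite{ZO}.

Section~\ref{disk} treats simple coverings of a disk: it recalls the facts we need and finds the relations among homology classes of twists. Theorem~\ref{pi} is proved in Section~\ref{group} and Theorem~\ref{main} in Section~\ref{homology}. Section~\ref{trig} concerns trigonal curves.

\section{Simple coverings of a disk}\label{disk}

\subsection{Tuples and twists}\label{tuples}

A simple covering of a disk, with the sheets numbered over a boundary point, is given in a geometric basis by a tuple $t=(t_1,\ldots,t_N)$ of transpositions. The generator $\sigma_j$ of the braid group $B_N$ replaces $(t_j,t_{j+1})$ with $(t_jt_{j+1}t_j,t_j)$. We write $t\sim t'$ for tuples in the same $B_N$-orbit, and $L(t)$ for the stabilizer of $t$.

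By an \emph{orbit} of $t$ we mean an orbit $O\subset\{1,\ldots,n\}$ of the group generated by $t$. If $N_O$ entries of $t$ act on $O$ and the product of $t$ has $k_O$ cycles on $O$, then the corresponding component of the covering has genus $g_O$, where
\begin{equation}\label{genus}
2g_O=N_O-|O|-k_O+2.
\end{equation}
We use the Clebsch--Hurwitz theorem in the following form (see \cite{Kl}).

\begin{pr}\label{CH}
Transitive tuples of transpositions with any given product and any given genus exist, and they are all equivalent.\qed
\end{pr}

Two adjacent equal entries $(\tau,\tau)$ are called a \emph{pair}. A pair can be moved past any other entry without changes. It can also be conjugated by any other entry, the rest of the tuple being unchanged. By Proposition~\ref{CH}, if $g_O\geq1$ and $\tau$ is any transposition of $O$, then $t\sim(\tau,\tau,u)$, where $u$ has the same orbits as $t$. We call this \emph{extracting a pair}. By (\ref{genus}), $\sum_Og_O\geq N/2-(n-1)$. Hence $n-1$ pairs can be extracted from any tuple of length $4(n-1)$.

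An \emph{arc} is an embedded arc joining two simple critical values and avoiding all other critical values. The transpositions at its ends, compared along the arc, are equal, disjoint, or non-commuting. The arc is then said to have \emph{type} $1$, $2$, or $3$, respectively. The \emph{twist} of an arc of type $m$ is the $m$-th power of the half twist along it. This is the least positive power lying in $L(t)$.

For a transitive $t$, a twist of type~$1$ lifts to the Dehn twist along the closed curve lying over the arc. We call the arc \emph{separating} if this curve is separating, that is, if deleting the two ends of the arc leaves an intransitive tuple.

\begin{pr}[see \cite{WW}]\label{WW}
The group $L(t)$ is generated by twists.\qed
\end{pr}

\subsection{Conjugacy classes of twists}

Until the end of this section, $t$ is transitive of genus $g\geq3$, and $n\geq5$.

\begin{lem}\label{conj}
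The non-separating twists of type $1$, the twists of type $2$, and the twists of type $3$ form three conjugacy classes of $L(t)$.
\end{lem}

\begin{proof}
Choose a basis in which the arc joins the first two points, so that the tuple is $(t_1,t_2,u)$. It suffices to bring this tuple to a standard form by braids preserving the arc. For a non-separating arc of type~$1$, the tuple $u$ generates $S_n$. So the pair can be conjugated to any pair, and Proposition~\ref{CH} applies to $u$.

For types $2$ and $3$, put $\kappa=t_1t_2$ and treat the first two points as one point with monodromy $\kappa$. Suppose $u$ has $q$ orbits. The product of $u$ has at most two more cycles than that of $t$, so by (\ref{genus}) the genera of these orbits add up to at least $g-3+q\geq1$. Extract a pair: $u\sim(\tau,\tau,u')$.

The group generated by $\kappa$ and $u'$ is transitive. Its transpositions generate a normal subgroup whose orbits are blocks preserved by $u'$. If there were two or more blocks, $\kappa$ would move all $n\geq5$ points. Thus the group is $S_n$, and $\tau$ can be replaced with any transposition. If $q>1$, this lets us decrease $q$, so we may assume that $u$ is transitive.

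Now $u\sim(\tau,\tau,u')$ with $u'$ transitive and $\tau$ arbitrary. Moving $\kappa$ around the first $\tau$ replaces it with $\tau\kappa\tau$ and keeps the remaining tuple transitive. So $\kappa$ can be made any element of its conjugacy class, after which $u$ is normalized by Proposition~\ref{CH}. Finally, the factorizations of $\kappa$ into two transpositions are permuted transitively by $\sigma_1$.
\end{proof}

Denote the classes of these three kinds of twists in $H_1(L(t);\Zb)$ by $a$, $b$, $c$.

\subsection{Relations}

\begin{pr}\label{abc}
The group $H_1(L(t);\Zb)$ is generated by $a,b,c$, and
$$
4(b-2a)=0,\qquad 3(c-3a)=0.
$$
\end{pr}

\begin{proof}
Let $\Delta_m^2$ be the full twist of a disk with $m$ points. We first find the class of $\Delta_4^2$ for a disk containing two pairs $(x,x,y,y)$.

If $x=y$, then $\Delta_4^2=(\sigma_1\sigma_2\sigma_3)^4$ is a product of twelve twists of type~$1$. If $x$ and $y$ are disjoint, the factorization of $\Delta_4^2$ into the six standard generators of the pure braid group gives
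$$
[\Delta_4^2]=2[\sigma_1]+2[\sigma_3]+4b.
$$
If $x$ and $y$ do not commute, we use the identities $\Delta_4^2=\Delta_3^2\sigma_3\Delta_3^2\sigma_1^{-2}\sigma_3$ and $\Delta_3^4=(\sigma_1\sigma_2^3)^3$. With $h=\Delta_3^2\sigma_3\Delta_3^{-2}$ they give $\Delta_4^2=h(\sigma_1\sigma_2^3)^3\sigma_1^{-2}\sigma_3$, so
$$
[\Delta_4^2]=[h]+[\sigma_1]+[\sigma_3]+3c.
$$
Here $h$ is the twist of the last pair in a basis where the tuple is $(yxy,yxy,y,y)$.

Next take a disk containing three pairs. Let $h_i$ be the twist of the $i$-th pair and $T_{ij}$ the full twist of the standard disk around the $i$-th and $j$-th pairs. The lantern relation gives
\begin{equation}\label{lantern}
[\Delta_6^2]=[T_{12}]+[T_{13}]+[T_{23}]-2[h_1]-2[h_2]-2[h_3].
\end{equation}
Since $g\geq3$, we may extract any three pairs from $t$. All arcs of type~$1$ in their disk are then non-separating. By Proposition~\ref{CH}, the pairs $(12),(12),(23)$ and the pairs $(12),(23),(13)$ describe the same covering of this disk in two bases. Evaluating (\ref{lantern}) in both, we get $12a+6c=3a+9c$, that is, $3c=9a$.

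Similarly, the pairs $(12),(23),(34)$ are equivalent to the pairs $(14),(24),(34)$. Let $\gamma$ be the class of the twist of the pair $(34)$ in the first basis. The two evaluations are $3a+\gamma+4b+6c$ and $3a+9c$, whence
\begin{equation}\label{leaf}
\gamma=3c-4b.
\end{equation}
Here $\gamma=a$, which proves $4b=8a$.

By Proposition~\ref{WW} and Lemma~\ref{conj}, it remains to express the class $\gamma$ of a separating twist through $a,b,c$. Deleting the ends of its arc leaves two orbits $O_1,O_2$ whose genera add up to $g$. We may assume that $g_{O_1}\geq2$.

If $O_2$ is a single sheet, number the sheets so that $O_2=\{4\}$ and the pair of the arc is $(34)$. Extract the pairs $(12),(23)$ from $O_1$. In the computation leading to (\ref{leaf}), every arc of type~$1$ other than the given one is still non-separating, since one of the four other transpositions of the disk moves the sheet $4$. So (\ref{leaf}) holds.

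If $|O_2|\geq2$, we find, after renumbering, a disk with the tuple
$$
s=\bigl((12),(12),(12),(12),(23),(23),(34)\bigr).
$$
Here $(23),(23)$ is the pair of the arc, the two pairs $(12)$ are extracted from $O_1$, and $3,4\in O_2$. Over this disk the first four sheets form a torus $F$ with three boundary circles $\partial_1,\partial_2,\partial_3$, lying on the sheets $\{1\}$, $\{2\}$, $\{3,4\}$. The curve over our arc is parallel to $\partial_3$.

We claim that the lifting homomorphism $L(s)\to\mathrm{Mod}(F,\partial F)$ is onto and that its kernel is generated by twists of types $2$ and $3$. Such twists lift to the identity. Let $M$ be the moduli space of genus one curves with three points $p_1,p_2,p_3$ and a nonzero tangent vector at each, so that $\pi_1(M)=\mathrm{Mod}(F,\partial F)$. Let $X\to M$ parametrize the functions with polar divisor $p_1+p_2+2p_3$ and with leading coefficients $1$ relative to these vectors. Since $H^1(\Oc(p_3))=0$, this is a bundle of affine lines, and $\pi_1(X)=\pi_1(M)$.

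The polynomial of finite critical values defines a map $X\to\Cb^7$ of $7$-dimensional varieties with finite fibres. The complement of the preimage of the discriminant has fundamental group $L(s)$. Hence $L(s)\to\pi_1(X)$ is onto, and its kernel is normally generated by meridians. At a general point of any component of that preimage exactly two critical values coincide, so a meridian is a power of a twist. Its type is not $1$, because the limit curve is smooth and the limit function has nontrivial monodromy around the double value. This proves the claim.

By the star relation \cite{Ge}, in $H_1(\mathrm{Mod}(F,\partial F);\Zb)$ we have $[\partial_3]=12[\alpha]-[\partial_1]-[\partial_2]$, where $\alpha$ is a non-separating curve of $F$ and brackets denote classes of Dehn twists. The curves $\alpha,\partial_1,\partial_2$ are isotopic to those over the first pairs of the equivalent tuples
$$
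s,\quad \bigl((12)^{\times2},(23)^{\times4},(34)\bigr),\quad \bigl((12)^{\times2},(13)^{\times4},(34)\bigr),
$$
where the exponent indicates repetition. These three arcs are non-separating for $t$, because the entries outside the disk are transitive on $O_1$. Thus $\gamma\equiv10a$ modulo $b$ and $c$.
\end{proof}

\section{The fundamental group}\label{group}

From now on (\ref{range}) is assumed.

\subsection{An invariant of paths}

Put
$$
\tilde S_n=\{(\mu,m)\in S_n\times\Zb\mid\sgn\mu=(-1)^m\}.
$$
This group has the generators $[\tau]=(\tau,1)$, where $\tau$ is a transposition, and the defining relations
\begin{equation}\label{rack}
[\tau][\tau']=[\tau\tau'\tau][\tau].
\end{equation}
Indeed, in the group so presented the squares $[\tau]^2$ are central and conjugate, hence equal. They have infinite order, and the quotient by them is $S_n$.

Choose a closed disk $D\subset S^2$ with all $w_i$ in its interior. Let $E$ be the space of those coverings from $H$ whose mobile values are interior to $D$, with the sheets numbered over $\partial D$. It is a finite covering of the space of configurations of $N$ points in $\operatorname{Int}D\setminus w$. Join the points $w_i$ to $\partial D$ by disjoint cuts $\ell_i$, and put $\ell=\bigcup\ell_i$.

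If no mobile value lies on $\ell$, the monodromy around $w_i$, read along $\ell_i$, is a permutation $\rho_i$ of type $\lambda_i$. Suppose a mobile value crosses $\ell_i$ and its transposition, read along $\ell_i$ from $\partial D$, is $\tau$. Then the numbering of the sheets near $w_i$ changes by $\tau$, and $\rho_i$ becomes $\tau\rho_i\tau$. Assign to the crossing the element $[\tau]^{\pm1}$ of the $i$-th factor of $\tilde S_n^r$, according to its direction.

Multiplying these elements along a generic path, later ones on the left, we get an element $\varphi\in\tilde S_n^r$. It depends only on the homotopy class of the path. Indeed, its $i$-th component consists of the total change of the numbering near $w_i$ and the algebraic number of crossings of $\ell_i$. For loops we obtain a homomorphism
$$
\varphi\colon\pi_1(E)\to\tilde C_1\times\ldots\times\tilde C_r,
$$
where $C_i\subset S_n$ is the centralizer of $\rho_i$ and $\tilde C_i$ is its preimage in $\tilde S_n$.

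Twists in $\pi_1(E)$ and $\pi_1(H)$ are defined as in Subsection~\ref{tuples}, for arcs joining mobile values and avoiding $w$. They generate normal subgroups, and $\varphi$ is trivial on them.

\subsection{Good paths}

\begin{opr}
A point of $E$ is \emph{good} if the covering is connected over $D\setminus\ell$. A path is \emph{good} if all its points are good. A \emph{chamber} is a connected component of the set of points with no mobile value on $\ell$. Two paths with the same ends are \emph{congruent} if the loop they form is homotopic to a product of conjugates of loops lying in good chambers.
\end{opr}

By Proposition~\ref{CH}, there is exactly one good chamber for each tuple $\rho=(\rho_1,\ldots,\rho_r)$ of permutations of types $\lambda_i$. Its fundamental group is $L(t)$ for a transitive tuple $t$.

\begin{lem}\label{good}
Every element of $\tilde S_n^r$ is the value of $\varphi$ on a good path starting in any given good chamber. A good loop with $\varphi=1$ is congruent to a constant loop.
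\end{lem}

\begin{proof}
Consider the good crossings of $\ell_i$ with a given direction, a given $\tau$, and a given tuple $\rho$ before the crossing. These data determine the product of the other $N-1$ transpositions, which form a transitive tuple. By Proposition~\ref{CH}, such crossings exist and form a connected set. Therefore, starting in a good chamber, any word in the generators of $\tilde S_n^r$ is realized by a good path, and the word and the ends determine the path up to congruence.

It remains to realize the defining relations by homotopies. Place two mobile values on $\ell$, with arbitrary transpositions, so that the other $N-2$ form a transitive tuple. This is again possible by Proposition~\ref{CH}. The two values can cross in either order, and the two paths are good and homotopic. For different cuts this says that different factors of $\tilde S_n^r$ commute.

For one cut, let the transpositions be $\tau'$ and then $\tau$ when the value farther from $\partial D$ crosses first. In the opposite order they are $\tau$ and then $\tau\tau'\tau$. This is relation (\ref{rack}).
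\end{proof}

\subsection{Corrections}

We now show that good paths suffice. The idea of carrying spare pairs around is the one used in the proofs of connectedness of Hurwitz spaces by Conway and Parker (see \cite{FV}) and by Kulikov \cite{Ku}. Here it is applied to one-parameter families.

\begin{lem}\label{corr}
Every point of $E$ can be joined to a good point. Every loop based in a good chamber is congruent to a good loop.
\end{lem}

\begin{proof}
Fix a point $o\in\partial D\setminus\ell$ and a configuration $z_1,\ldots,z_N$ in $D\setminus\ell$. Join $o$ to $w_1,\ldots,w_r,z_1,\ldots,z_N$, in this order, by arcs meeting only at $o$, those to the $z_j$ avoiding $\ell$. They define a geometric basis of loops $y_1,\ldots,y_r,x_1,\ldots,x_N$. A point of $E$ over this configuration is called a \emph{state}. It suffices to consider states, and loops based at a good state.

By (\ref{range}), we can choose $2n+6$ disjoint \emph{blocks}, each consisting of $4(n-1)$ consecutive indices. Enclose each block in its own standard disk, disjoint from $\ell$ and from the arcs leading to the other points.

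For a given state, let $J$ be a set of at most $n+1$ indices such that the monodromies along the $y_i$ and the $x_j$, $j\in J$, generate $S_n$. Such sets exist, even with at most $n-1$ elements, since a group generated by transpositions is generated by at most $n-1$ of them. Let $A$ be a block disjoint from $J$. A \emph{correction of type} $(A,J)$ is a path of the following form.

First, a braid in the disk of $A$ extracts $n-1$ pairs from this block. Each pair is then made very short and moved as a single point. It goes from the disk to a neighbourhood of $o$ along the arcs of the block, follows a word in the loops $y_i$ and $x_j$, $j\in J$, and is parked near $o$. The words are chosen so that the transpositions of the parked pairs are $(12),(13),\ldots,(1n)$.

As long as these pairs stay parked, the covering is good. This proves the first statement. A correction of a good state is a good path, since extraction of pairs preserves the orbits of the block.

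Call two corrections of the same state \emph{equivalent} if the path they form between their endpoints is congruent to a good path. We claim that any two corrections are equivalent.

Suppose first that their types $(A,J)$, $(A',J')$ are \emph{independent}, meaning that $A\neq A'$ and $A\cap J'=A'\cap J=\varnothing$. Run the two motions with independent time parameters, after a small perturbation. This maps a square to the configuration space, except at finitely many points where a pair of one motion meets a pair of the other. A small loop around such a point makes one pair encircle the other. It lifts to a loop in $E$, so the map of the punctured square lifts to $E$. Two sides of the square are the given corrections. The other two are good, since one of the two sets of pairs is parked along each.

Each small loop is supported in a small disk containing two pairs. Deleting these pairs leaves a covering with $N-4$ mobile values and monodromy group $S_n$, because the points $w_i$ and $z_j$, $j\in J$, remain. The construction above joins this covering to a good one. Carrying the small disk along, we move the loop into a good chamber. So the two corrections are equivalent.

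For arbitrary types, $J\cup J'$ meets at most $2n+2$ blocks. Hence there are two further blocks $B,B'$, different from $A,A'$ and disjoint from $J\cup J'$. Consecutive terms of
$$
(A,J),\quad(B,J),\quad(B',J'),\quad(A',J')
$$
are independent, and the claim follows.

The braid group of $D\setminus w$ is generated by the $\sigma_j$ and by the braids in which $z_1$ alone moves, in a disk containing only $z_1$ and $w$. Consider the lift of such a generator, or of its inverse, from one state to another. Choose $J$ containing the one or two indices involved, and a block $A$ disjoint from $J$.

The generator is induced by an isotopy of $D$ that is the identity near $o$, on the disk of $A$, and on its arcs. The resulting automorphism preserves the subgroup generated by the $y_i$ and $x_j$, $j\in J$. So the isotopy deforms a correction of type $(A,J)$ of the first state into one of the second state. During this deformation the endpoint traces a good path, as its pairs stay parked.

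Write the given loop as a product of generators, and insert a correction followed by its inverse at each intermediate state. By the last paragraph and the claim, the loop is congruent to a good path preceded by a correction of the base state and followed by the inverse of such a correction. These two paths are good as well.
\end{proof}

\subsection{Passage to the sphere}

Let $\zeta=\bigl((1,2),\ldots,(1,2)\bigr)$, a central element of $\tilde C_1\times\ldots\times\tilde C_r$, and put
$$
G=(\tilde C_1\times\ldots\times\tilde C_r)/\langle\zeta\rangle.
$$

\begin{te}\label{pi}
The space $H$ is connected, and there is an exact sequence
$$
1\to T\to\pi_1(H)\to G\to1,
$$
where $T$ is the subgroup generated by twists. Moreover, $T$ is normally generated by three twists, one of each type.
\end{te}

\begin{proof}
By Lemmas~\ref{good} and~\ref{corr}, the space $E$ is connected, and $\varphi$ maps $\pi_1(E)$ onto $\prod\tilde C_i$. Its kernel is normally generated by the fundamental groups of good chambers. By Proposition~\ref{WW}, this kernel is the subgroup generated by twists. Connectedness of $H$, which is also contained in \cite{Ku}, follows.

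The braid group of $D\setminus w$ maps onto that of $S^2\setminus w$. The kernel $K$ is normally generated by the braid in which one point runs along $\partial D$. A conjugate of this braid lifts to a path in $E$ that ends at the same covering with the sheets renumbered by a transposition $\tau$, namely that of the moving point as it reaches $\partial D$. The value of $\varphi$ on this path is $([\tau],\ldots,[\tau])^{\pm1}$.

At a good base point these transpositions generate $S_n$, so $K$ realizes every renumbering. Hence $\pi_1(E)\to\pi_1(H)$ is onto. Its kernel is $K\cap\pi_1(E)$. Since $S_n$ has trivial centre, $\varphi$ maps this kernel into $\langle\zeta\rangle$, and the square of the braid above gives $\zeta^{\pm1}$. This proves exactness.

The tuple of a good chamber has genus at least $3$ by (\ref{genus}) and (\ref{range}). So does the tuple of the $N-1$ values off $\ell$ at a good crossing. The latter has arcs of all three kinds of Lemma~\ref{conj}, and they persist on both sides of the crossing. Thus these three conjugacy classes in $\pi_1(E)$ do not depend on the chamber.

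It remains to see that a separating twist $\gamma$ of a good chamber dies in the quotient by these classes. In both cases of the proof of Proposition~\ref{abc}, the relations used are relations in $L(t)$ whose factors, apart from conjugates of $\gamma^{\pm1}$, belong to the three classes. In the second case $\gamma$ occurs once, so it dies. In the first case its occurrences are $\gamma$ itself in $T_{23}$, $\gamma^2$ in $T_{13}$, and $\gamma^2$ on the other side of the lantern relation. The relation therefore becomes $\gamma^3=\gamma^2$.
\end{proof}

\section{First homology and the Picard group}\label{homology}

\subsection{Line bundles}

Identify $S^2$ with $\Pb^1$ so that $w_r=\infty$. Then $H$ is a smooth affine variety, finite and \'etale over the configuration space. Its coverings have no nontrivial automorphisms, so there is a universal curve $\pi\colon\mathcal C\to H$ with a map $f\colon\mathcal C\to\Pb^1$. Let $\omega$ be the relative canonical bundle, and $p$ the monic polynomial whose roots are the mobile values.

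Below, $(i,k)$ runs over the pairs with $m_{ik}>0$. Let $S_{ik}\subset\mathcal C$ be the reduced divisor of points of local degree $k$ over $w_i$; it is \'etale over $H$. Put
$$
\Lambda=\det\pi_*\omega,\qquad\psi_{ik}=\Nm_{S_{ik}/H}\omega,\qquad\varepsilon_{ik}=\det\pi_*\Oc_{S_{ik}}.
$$
Let $\eta$ be the restriction of $\det(\pi,f)_*\Oc_{\mathcal C}$ to $H\times\{x\}$; its class does not depend on $x\in\Pb^1$. We write $\Pic H$ multiplicatively.

\begin{pr}\label{rel}
The following relations hold in $\Pic H$:
\begin{gather}
\psi_{ik}^k=1,\qquad\varepsilon_{ik}^2=1,\qquad\varepsilon_{ik}=1\ \text{ if }m_{ik}=1,\label{r1}\\
\eta=\prod_k\psi_{ik}^{k(k-1)/2}\varepsilon_{ik}^k\qquad(i=1,\ldots,r),\label{r2}\\
\Lambda^{12}=\eta^r\prod_{i,k}\varepsilon_{ik}\psi_{ik}^{-1}.\label{r3}
\end{gather}
\end{pr}

\begin{proof}
The leading term of $f-w_i$ (of $1/f$ for $i=r$) trivializes $\omega^k$ on $S_{ik}$, and the trace form trivializes $\varepsilon_{ik}^2$. This gives (\ref{r1}). The structure sheaf of $kS_{ik}$ is filtered by the sheaves $\omega^j|_{S_{ik}}$, $0\leq j<k$, whose direct images have determinants $\psi_{ik}^j\varepsilon_{ik}$. This gives (\ref{r2}).

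Let $R$ be the divisor of critical points over the mobile values. The divisor of $df$ is $R+Z$, where $Z=\sum e_{ik}S_{ik}$, with $e_{ik}=k-1$ for $i<r$ and $e_{rk}=-k-1$. Mumford's isomorphism \cite{Mu} reads $\Lambda^{12}\cong\langle\omega,\omega\rangle$ in terms of Deligne's pairing \cite{De}. Hence
\begin{equation}\label{mum}
\Lambda^{12}=\Nm_{R/H}(\omega)\prod\psi_{ik}^{e_{ik}}=\Nm_{R/H}(\omega)\prod\psi_{ik}^{-1}.
\end{equation}

Write $d(\mathcal F)$ for the determinant of the derived direct image of $\mathcal F$, so that $d(\omega)=d(\Oc)=\Lambda$. The sheaf $\pi_*\Oc_R=\Oc_H[x]/(p)$ is free. So the sequence $0\to\Oc(Z)\to\omega\to\omega|_R\to0$ gives
$$
\Nm_{R/H}(\omega)=d(\Oc)\,d(\Oc(Z))^{-1}.
$$
Adding or removing the divisors $S_{ik}$ one at a time, we find that the right-hand side equals
$$
\prod\psi_{ik}^{e_{ik}(e_{ik}+1)/2}\,\varepsilon_{ik}^{e_{ik}}.
$$
For both values of $e_{ik}$ we have $e_{ik}(e_{ik}+1)/2\equiv k(k-1)/2\pmod k$ and $e_{ik}\equiv k+1\pmod2$. By (\ref{r2}), the product is $\eta^r\prod\varepsilon_{ik}$. Together with (\ref{mum}), this proves (\ref{r3}).
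\end{proof}

\subsection{The monodromy of the Hodge bundle}

Let $a,b,c\in H_1(H;\Zb)$ be the classes of the three twists of Theorem~\ref{pi}. The divisor computation in the next proof is a variant of the known formula for the Hodge class on Hurwitz spaces; compare \cite{KKZ}.

\begin{pr}\label{hodge}
The bundle $\Lambda$ is associated with a character of $H_1(H;\Zb)$ of finite order whose values on $b-2a$ and $c-3a$ have orders $4$ and $3$.
\end{pr}

\begin{proof}
Consider the space of effective divisors of degree $N$ on $\Pb^1\setminus w$ with at least $N-1$ distinct points, and take its normalization in $H$. Let $U$ be the open subset formed by $H$ and by those boundary points at which the monodromy group is still $S_n$ after the two values have merged. Extend the universal curve by normalizing $U\times\Pb^1$ in $\mathcal C$.

Near a collision along an arc of type $1$, $2$, or $3$, the family has, respectively, the local form
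$$
f=x+y+v,\ \ xy=s;\qquad f=x^2+v,\ \ f=y^2+v+s;\qquad f=x^3-3sx+v,
$$
where in the second case $x$ and $y$ are coordinates on two different disks. The squared difference of the two critical values is $16s$, $s^2$, or $16s^3$. Thus $s$, $v$, and the other mobile values are coordinates on $U$. The variety $U$ is smooth, the family is nodal with smooth total space, and a meridian of the boundary $s=0$ is the twist of the arc.

Let $D_m$ be the part of the boundary of type $m$. The classes $a,b,c$ are represented by meridians of $D_1,D_2,D_3$, since the proof of Lemma~\ref{conj} provides arcs with a transitive remaining tuple.

We compute in $\Pic U\otimes\Qb$, additively. The divisors $S_{ik}$ remain disjoint from $R$, and $\omega$ is torsion on them. Hence $\pi_*(\omega^2)=\pi_*(\omega R)$. In the first and third local forms $R$ is given by $x=y$ and by $x^2=s$. So $R$ is smooth, and $R\to U$ is simply branched over $D_1+D_3$ and \'etale elsewhere.

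By adjunction, its ramification divisor has class $(\omega+R)|_R=2\omega|_R$. Therefore $2\pi_*(\omega^2)=D_1+D_3$. The Grothendieck--Riemann--Roch formula $12\Lambda=\pi_*(\omega^2)+D_1$ (see \cite{Mu}) now gives
$$
24\Lambda=3D_1+D_3.
$$

So, for some $m>0$, the bundle $\Lambda^{\otimes24m}$ has a section with divisor $m(3D_1+D_3)$. Its roots of degree $24m$ form a cyclic covering of $H$ with associated line bundle $\Lambda$. Up to inversion, the character of this covering takes the values $\xi^3,1,\xi$ on $a,b,c$, where $\xi=e^{2\pi\sqrt{-1}/24}$. Its values on $b-2a$ and $c-3a$ are $\xi^{-6}$ and $\xi^{-8}$.
\end{proof}

\subsection{The main theorem}

\begin{te}\label{main}
Let $r\geq1$, $n\geq5$, and $N\geq8(n-1)(n+3)$. The torsion subgroup $P$ of $\Pic H$ is the abelian group with generators $\Lambda$, $\eta$, $\psi_{ik}$, $\varepsilon_{ik}$ and defining relations \textup{(\ref{r1})--(\ref{r3})}, and
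$$
H_1(H;\Zb)\cong\Zb^r\oplus\Hom(P,\Cb^*).
$$
There is an exact sequence
\begin{equation}\label{seq}
0\to\Zb\oplus\Zb/4\oplus\Zb/3\to H_1(H;\Zb)\to G^{\ab}\to0,
\end{equation}
in which the three summands are generated by $a$, $b-2a$, and $c-3a$.
\end{te}

\begin{proof}
Write $H_1=H_1(H;\Zb)$. By Theorem~\ref{pi}, the kernel of $H_1\to G^{\ab}$ is generated by $a,b,c$. The winding number of the discriminant of $p$ is a homomorphism $\nu\colon H_1\to\Zb$ with $\nu(a)=1$. By Propositions~\ref{abc} and~\ref{hodge}, the elements $b-2a$ and $c-3a$ have orders exactly $4$ and $3$. This proves (\ref{seq}).

The abelianization of $\tilde C_i$ consists of the pairs $(\mu,m)\in C_i^{\ab}\times\Zb$ with $\sgn\mu=(-1)^m$. An element of $G^{\ab}$ has finite order if and only if its $r$ integer coordinates are equal. So $G^{\ab}$ has rank $r-1$ and torsion subgroup
$$
Q=\Bigl\{(\mu_1,\ldots,\mu_r)\in\prod C_i^{\ab}\Bigm|\sgn\mu_1=\ldots=\sgn\mu_r\Bigr\}.
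$$
Thus $H_1$ has rank $r$. Every element of $Q$ has a lift to $H_1$ with $\nu=0$, and such a lift has finite order by (\ref{seq}). We obtain an exact sequence
$$
0\to\Zb/12\to\Tors H_1\to Q\to0.
$$

By the Kummer sequence, $P$ is the quotient of $\Hom(H_1,\Qb/\Zb)$ by the characters coming from roots of invertible regular functions. The discriminant of $p$ and the functions $p(w_1),\ldots,p(w_{r-1})$ have linearly independent classes in $H^1(H;\Qb)$, because they do so on the configuration space. Since $H_1$ has rank $r$, the characters coming from invertible functions form the maximal divisible subgroup. Restriction of monodromy therefore identifies $P$ with the character group of $\Tors H_1$. In particular, $|P|=12|Q|$.

The centralizer $C_i$ is the product of the wreath products $(\Zb/k)\wr S_{m_{ik}}$. The characters of such a factor are generated by the total rotation and by the sign of the permutation of the $k$-cycles. These are the monodromies of $\psi_{ik}$ (up to inversion) and $\varepsilon_{ik}$, and (\ref{r1}) is a complete set of relations among them. The right-hand side of (\ref{r2}) corresponds to the character $\sgn$ of $C_i$.

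Hence (\ref{r1}) and (\ref{r2}) define the character group of $Q$, which is a subgroup of index $12$ in $P$. By Proposition~\ref{hodge}, $\Lambda$ generates the quotient. So the group defined by (\ref{r1})--(\ref{r3}) maps onto $P$. Its order is at most $12|Q|$, and the map is an isomorphism.
\end{proof}

\begin{ex}
For functions with a single pole we have $r=1$ and $\lambda_1=(n)$. The relations reduce to $\psi^n=1$ and $\Lambda^{12}=\psi^{n(n-1)/2-1}$. Thus $P\cong\Zb/6n\oplus\Zb/2$ if $n\equiv2\pmod4$. Otherwise $P$ is cyclic of order $12n$, generated by the Hodge bundle. Taking $n$ odd and divisible by $3$, we see that (\ref{seq}) need not split.
\end{ex}

\section{Trigonal curves}\label{trig}

Let $B$ be a smooth projective curve of genus $g$ and $\mathcal L$ a line bundle of degree $e\geq1$ on it. Sections $u$ of $\mathcal L^2$ and $v$ of $\mathcal L^3$ define a trigonal curve $y^3+uy+v=0$ in the corresponding ruled surface, with the $j$-invariant
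$$
j=\frac{4u^3}{4u^3+27v^2}\colon B\to\Pb^1.
$$
Suppose that $u$, $v$, and the denominator have only simple zeros, and that the critical values of $j$ other than $0$ and $1$ are simple. Then $j\in H(\Sigma,6e,w,\lambda)$ with
$$
w=(0,1,\infty),\qquad\lambda=\bigl((3^{2e}),(2^{3e}),(1^{6e})\bigr),\qquad N=2g-2+5e.
$$
Every covering with these data arises in this way. If its fibres over $0$ and $1$ are $3Z_0$ and $2Z_1$, one takes $\mathcal L=\Oc(Z_1-Z_0)$.

\begin{sle}
Let $2g-2+5e\geq8(6e-1)(6e+3)$. The space $H$ of such $j$-invariants with monodromy group $S_{6e}$ is connected, and
$$
H_1(H;\Zb)\cong\Zb^3\oplus\Zb/72\oplus\Zb/2.
$$
The Hodge bundle of the base curve has order $72$ in $\Pic H$.
\end{sle}

\begin{proof}
Relations (\ref{r2}) give $\eta=\varepsilon_{13}=\psi_{22}=\varepsilon_{31}$. Then (\ref{r3}) becomes $\Lambda^{12}=\varepsilon_{22}\psi_{13}^{-1}$, an element of order $6$. By Theorem~\ref{main}, $P$ is the direct product of the cyclic groups generated by $\Lambda$ and $\eta$.
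\end{proof}

\end{document}
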